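# A Tight Unconditional Time-Query Hierarchy for Property Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the query complexity and the time complexity of a testing problem can be prescribed independently, up to constant factors and with no hardness assumption. Let $q(n)\le n$ and $t(n)=\Omega(q\log q+\log n\,(\log\log n)^2)$ be efficiently computable, with $t(n)=O(t(n-1))$. For every constant $\varepsilon<1/2$, we construct a property that is $\varepsilon$-testable with $O(q)$ queries in time $O(t)$, requires $\Omega(q)$ queries, and is not $\varepsilon$-testable in time $o(t)$. This answers a question of Ferreira Pinto, Palit, and Raskhodnikova (SODA 2026). Their unconditional hierarchy has an exponential gap between the time bounds, and their polynomial-gap hierarchy assumes SETH.

We also prove a tight hierarchy for one-sided testers, and a hierarchy that holds against polynomially long advice and on every polynomially long interval of input lengths. Finally, we show that the thresholds $q\log q$ and $1/2$ are optimal. No relativizing argument can remove the growth condition on $t$ or make the time lower bound hold at all large lengths.

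## 1 Introduction

We study which combinations of query and time complexity occur in property testing. A tester [RS96, GGR98] must distinguish inputs that have a property from inputs that are $\varepsilon$-far from it. Goldreich, Krivelevich, Newman, and Rozenberg [GKNR12] showed that essentially every function $q(n)\le n$ is the query complexity of some property. Ferreira Pinto, Palit, and Raskhodnikova [FPR26] added running time to this picture. They defined a RAM model for testers and proved the first time-query hierarchy theorems.

Our main result is a hierarchy in their model in which both pairs of bounds match up to constant factors. For example, some property has query complexity $\Theta(\sqrt n)$ and time complexity $\Theta(\sqrt n\log n)$. Others are testable with $O(1)$ queries and have time complexity $\Theta(n^2)$ or $\Theta(2^n)$. As in [FPR26], a time lower bound means that every tester needs that much time on infinitely many input lengths.

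### 1.1 Motivation: the gap in the known hierarchies

The table compares our main theorem with the two hierarchies of [FPR26]. In all three, the query upper bound is $O(q)$.

| | Assumption | Query lower bound | Time lower bound | Time upper bound |
|---|---|---|---|---|
| Weak hierarchy [FPR26] | none | $q/\log q$ | $t$ | $2^{t^{2.01}\log^{4.05}n}$ |
| Strong hierarchy [FPR26] | SETH | $q/\log q$ | $t/\log^{2.01}n$ | $t^{1+\gamma}\log n$ |
| Theorem 3.2, for $t(n)=O(t(n-1))$ | none | $q$ | $t$ | $t$ |

The hypotheses of the strong hierarchy imply our hypotheses on $q$ and $t$, so its conclusion now holds unconditionally. We also drop its restriction $t\le 2^{O(q/\log q)}$. For faster-growing $t$, our lower bound is $t(n-1)$.

Closing the gap in the weak hierarchy is the first open question of [FPR26]. That paper encodes a hard language as a property, and it observes that a time hierarchy for bounded-error languages would narrow the gap. Such a hierarchy is a long-standing open problem. The question has gained weight because recent preprints announce a refutation of ETH, and hence of SETH (see [OAI26] and the account in [Fis26]). We do not rely on those results.

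### 1.2 Overview of our results and techniques

**The tight hierarchy (Theorem 3.2).** Testing is a promise problem, and promise problems have a randomized time hierarchy. However, a tester's promise has a rigid form: the only inputs it may get wrong are those close to the property. Encoding a general promise problem by an error-correcting code does not give a promise of this form.

Instead, we let the property vary continuously with the rejection probability of the machine we are diagonalizing against. The property requires the last $\beta$ fraction of the bits to be zero, where $\beta$ is a Lipschitz function of that probability. A small error in $\beta$ moves the property by a small Hamming distance. So a constant number of simulations suffices to test it, whether or not the simulated machine has bounded error. The all-ones string has the property when $\beta=0$ and is far from it when $\beta=1$, which is enough for delayed diagonalization.

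Two more ingredients remove the logarithmic losses. One is a clock with constant overhead for the logarithmic-cost RAM. The other is a property, defined by Hankel matrices, that needs $\Omega(q)$ queries and can be tested in time $O(q\log q)$.

**One-sided testers (Theorem 3.3).** Replacing the Lipschitz function by a function with three values gives a tight hierarchy for testers that always accept inputs with the property.

**Advice and dense hard lengths (Theorem 3.4).** In Theorem 3.2, the hard lengths may be very sparse, and a few bits of advice per length would remove the hardness. For polynomial $q$ and $t$, we move the diagonalization into the input. The resulting property defeats every faster tester, even one with $n^{\Omega(1)}$ bits of advice, in every interval $[N,N^{O(1)}]$ with $N$ large. This version loses a factor of $\log^2 n$ in time.

**Limits (Section 4).** One would like the time lower bound to hold at all large lengths and for arbitrarily fast-growing $t$. We use Brouwer's fixed-point theorem to construct oracles relative to which both strengthenings are false. We also show that $t=\Omega(q\log q)$ is necessary, and that the hierarchy fails for $\varepsilon>1/2$.

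### 1.3 Related work

**Hierarchies in property testing.** Besides [FPR26], the closest work is [GKNR12], from which we take instance repetition. That paper obtains query complexity $\Theta(q)$, without matching time bounds. Deriving query lower bounds from codes of large dual distance is standard; see [BHR05]. Our Hankel matrices are the familiar Toeplitz hash family [MNT93].

**Time hierarchies.** Delayed diagonalization in the form we use is due to Žák [Žák83], and we locate the stages by the looking-back method of Ladner [Lad75]. He [He25] proves the hierarchy for promise-BPTIME by delayed diagonalization and explains why direct diagonalization fails. Hierarchies with advice appear in [Bar02, FS04, MP07]. Kabanets, Rackoff, and Cook [KRC00] treated acceptance probabilities as approximable real-valued functions. What we add is a way to realize such a value as a Hamming distance.

Theorem 3.4 adapts ideas of Fortnow and Santhanam [FS16], who proved a nondeterministic hierarchy against sublinear advice. Efficient clocks appear in tight deterministic hierarchies [SZ76, Für82]. An oracle against almost-everywhere hierarchies for nondeterministic time is given in [BFS09].

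### 1.4 Open questions

We do not know whether some nonrelativizing argument gives time lower bounds at all large lengths, or whether the advice in Theorem 3.4 can be increased to $\Omega(q)$ bits.

The tester in Theorem 3.2 has two-sided error. Making it one-sided would give a language in co-nondeterministic time $O(t)$ that is not in bounded-error time $o(t)$, namely the set of inputs that this tester never rejects.

Our properties are constructed for the purpose. The questions of [FPR26] about halfspaces and other natural properties are not addressed here.

**Organization.** Section 2 fixes the model. Section 3 proves the hierarchy theorems, and Section 4 establishes their limits.

## 2 Our model and setup

### 2.1 Computational model

We use the logarithmic-cost RAM of [FPR26], which extends that of Cook and Reckhow [CR73]. A program acts on integer registers $X_1,X_2,\dots$, initially zero. The *length* of an integer is the number of binary digits of its absolute value. Let $B\ge1$ be the largest length of an integer that an instruction reads, including addresses held in registers. Up to constant factors, the instruction costs:

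- $1$, if it assigns a constant, flips a coin, or reads the next symbol of the parameter tape;
- $B$, if it is an addition, subtraction, conditional jump, print, indirect fetch or store, or a query to the input position held in a register;
- $B\log(2B)$, if it is a multiplication or an integer division.

The parameter tape holds the input length $n$ in binary. Reading outside either tape returns $-1$. Running time is worst-case over inputs and coin flips.

Put $\lambda(n)=\log n\,(\log\log n)^2$. We use two elementary facts.

First, a constant number of subroutine calls can be given disjoint, interleaved sets of registers, at a constant-factor cost.

Second, divide and conquer assembles a $B$-bit integer from its bits in time $O(B\log^2B)$. Thus time $O(\lambda(n))$ suffices to load $n$. It also suffices to draw a *random position* from an interval $I\subseteq[n]$, by reducing a random $\lceil\log n\rceil$-bit integer modulo $|I|$. Each position then has probability at least $1/(2|I|)$.

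### 2.2 Property testing

A property $\mathcal P$ is a sequence of sets $\mathcal P_n\subseteq\{0,1\}^n$. We write $\mathrm{dist}$ for relative Hamming distance, and call $x$ *$\varepsilon$-far* if $\mathrm{dist}(x,\mathcal P_n)\ge\varepsilon$. An *$\varepsilon$-tester* accepts each member and rejects each $\varepsilon$-far input with probability at least $2/3$. It is *one-sided* if it always accepts members.

Let $Q_{\varepsilon,n}(\mathcal P)$ be the least number of queries with which a randomized decision tree can $\varepsilon$-test $\mathcal P_n$. Let $\mathsf{QueryTime}_\varepsilon(q,t)$ be the class of properties that have a single $\varepsilon$-tester making $O(q(n))$ queries and running in time $O(t(n))$.

Distance parameters are constants, and hidden constants may depend on them. Our constructions are described for large $n$. At the finitely many remaining lengths, we let $\mathcal P_n=\{0,1\}^n$.

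### 2.3 Notation

Logarithms are in base 2, and $\bar x$ is the bitwise complement of $x$. We write $\mathrm{rep}_h(x)$ for the first $h$ bits of $xxx\cdots$, and $|M|$ for the number of bits in the description of a program $M$.

For an input length $n$, we always write $h=\lfloor n/2\rfloor$. A *half-length property* is a sequence of nonempty sets $\mathcal A_n\subseteq\{0,1\}^h$. Its testers receive $n$ as the parameter.

## 3 Time-query hierarchies in property testing

**Definition 3.1 (Admissible functions).** Functions $q,t:\mathbb N\to\mathbb N$ are *admissible* if $1\le q(n)\le n$, both are computable in time $O(t(n))$, and
$$t(n)=\Omega\big(q(n)\log q(n)+\lambda(n)\big).$$

Every pair that is admissible in [FPR26] is admissible here. We do not need monotonicity, surjectivity, or computable inverses.

**Theorem 3.2 (Tight hierarchy).** *Let $q,t$ be admissible and let $\varepsilon_0\in(0,1/2)$. There is a property $\mathcal P$ such that:*

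1. *$\mathcal P\in\mathsf{QueryTime}_\varepsilon(q,t)$ for every constant $\varepsilon\in(0,1)$.*
2. *$Q_{\varepsilon_0,n}(\mathcal P)=\Omega(q(n))$ for all large $n$.*
3. *No $\varepsilon_0$-tester for $\mathcal P$ runs in time $o(t(n-1))$, however many queries it makes.*

*In particular, if $t(n)=O(t(n-1))$, then no $\varepsilon_0$-tester runs in time $o(t(n))$.*

**Theorem 3.3 (One-sided hierarchy).** *Let $q,t$ be admissible and let $\varepsilon\in(0,1/2)$. There is a property $\mathcal P$ with $Q_{\varepsilon,n}(\mathcal P)=\Omega(q(n))$ that has a one-sided $\varepsilon$-tester making $O(q(n))$ queries in time $O(t(n))$, but no one-sided $\varepsilon$-tester running in time $o(t(n-1))$.*

A program *with advice* receives a string depending only on $n$, placed after $n$ on its parameter tape.

**Theorem 3.4 (Hierarchy against advice).** *There is a constant $\varepsilon_0>0$ for which the following holds. Let $0<a\le1$ and $b>a$ be rational, let $0<\gamma<a^2/b$, and put $q(n)=\lceil n^a\rceil$ and $t(n)=\lceil n^b\rceil$. There is a property $\mathcal P$ that satisfies Items 1 and 2 of Theorem 3.2, and also:*

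*Let $T$ be any program that uses at most $n^\gamma$ bits of advice and runs in time $o(n^b/\log^2n)$. For every sufficiently large $N$, there is a length $n\in[N,N^{b/a}]$ at which $T$ fails to $\varepsilon_0$-test $\mathcal P_n$.*

**Organization of Section 3.** Section 3.1 constructs the clock. Sections 3.2 and 3.3 supply time hardness and query hardness, respectively. Section 3.4 combines them, and Section 3.5 proves the theorems.

### 3.1 Simulation with constant overhead

Keeping the remaining time in a register would cost $\log t$ per step. Even measuring the cost of an instruction takes some care.

**Lemma 3.5 (Clocked simulation).** *There is an algorithm $U$ that, given a program $M$ and positive integers $n,\tau$, accepts or rejects in time $O(\tau+\lambda(n)+\mathrm{poly}(|M|))$. For each $M$ there is a constant $c_M$ such that, whenever $M$ halts on input $1^n$ within time $\tau/c_M$ on every branch, $U(M,n,\tau)$ has the same rejection probability as $M$ on $1^n$.*

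*Proof.* Let $\theta_j=2^{2^j}$. The *rank* of an integer $v$ is the least $j\ge0$ with $|v|<\theta_j$. An integer of rank $j$ has length $\Theta(2^j)$.

Let $J$ be the largest integer with $J2^J\le\tau$. First, $U$ computes $\theta_0,\dots,\theta_J$ by squaring, in time $O(\tau)$. It marks the indices $j$ with $\theta_j\le n$, using $O(\log\log n)$ comparisons of cost $O(\log n)$. It also tabulates the instructions of $M$ and the ranks of their constants. During the simulation, it rejects if a value of rank greater than $J$ appears or an illegal operation is attempted.

**Instructions.** For each register of $M$, the simulator stores the value and its rank in interleaved arrays. Consider an instruction whose operands have maximum rank $j$, where $j=0$ if it has none.

The result $v$ of an arithmetic operation has rank at most $j+1$. To find this rank, compare $|v|$ with $\theta_j,\theta_{j-1},\dots$ until a threshold is at most $|v|$. The comparison with $\theta_i$ is made only when $|v|<\theta_{i+1}$, so it costs $O(2^i)$. These costs sum to $O(2^j)$.

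A query to a positive position of marked rank is answered with $1$. If the rank $j$ is unmarked, then $n<\theta_j$, so the position can be compared with $n$ at cost $O(2^j)$. Supplying the bits of $n$ costs $O(\lambda(n))$ in total. Coin flips are answered with fresh coins.

Hence an instruction takes $O(|M|2^j)$ time to simulate, or $O(|M|(j+1)2^j)$ time if it is a multiplication or division.

**The clock.** Let $2^e$ be the least power of two that is at least $|M|$. Before executing an instruction, $U$ adds $2^{e+j}$ to a counter. For a multiplication or division, it does so $j+1$ times. It rejects when the counter reaches $2^{\lfloor\log\tau\rfloor+1}$.

The counter is stored with one bit per register, and overflow is detected by marking the positions above $\lfloor\log\tau\rfloor$ in advance. An addition starts its carry at position $e+j$. Each flip of bit $i$ increases $\lfloor\text{counter}/2^i\rfloor$ by one, so this bit flips $O(\tau/2^i)$ times. Each flip costs $O(\log(i+2))$, so maintaining the counter costs $O(\tau)$ in total.

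The counter bounds the work of all executed instructions by $O(\tau)$. Inspecting the operands of the last instruction costs $O(|M|+2^J)$. This proves the time bound.

**Faithfulness.** Suppose $M$ halts within time $\tau/c_M$. The charges total $O(|M|\tau/c_M)$, so the counter does not overflow if $c_M$ is large.

It remains to exclude a value of length greater than $B=2^J$. For large $c_M$, we have $B\log B=\Omega(\tau)$, and all constants of $M$ have length less than $B/4$. A multiplication with an operand of length at least $B/4$ costs $\Omega(B\log B)$. Without such a multiplication, the maximum length in memory can climb from $B/2$ to $B$ only by additions and subtractions, one bit at a time, at total cost $\Omega(B^2)$. Either way, $M$ would spend time $\Omega(\tau)$, which is impossible for large $c_M$. ∎

**Remark 3.6.** The simulator executes at most $2\tau$ instructions of $M$ and flips at most $2\tau$ coins. It works equally well for any other input of length $n$, and with advice, if these are available through subroutines. When each access costs $O(\log^2n)$, the total time is $O(\tau\log^2n+\mathrm{poly}(|M|))$.

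### 3.2 Properties that are hard in time

Let $M_1,M_2,\dots$ list every program infinitely often, with $M_i$ computable in time $\mathrm{poly}(i)$. For $n\ge2$, define
$$r_i(n)=\Pr\big[U(M_i,n,t(n-1))\text{ rejects}\big].$$

Fix a deterministic Turing machine $G$ that, on input $(i,N)$, follows all branches of this computation and decides whether $r_i(N)\ge1/2$. Let $s(i,N)$ be its number of steps, padded so that $s(i,N)\ge N$. Set
$$N_1=2,\qquad E_i=2^{s(i,N_i)},\qquad N_{i+1}=E_i+1.$$
The *blocks* $[N_i,E_i]$ partition the lengths $n\ge2$.

**Lemma 3.7.** *Given $n$, time $O(\lambda(n))$ suffices to find the $i$ with $n\in[N_i,E_i]$, to compute $M_i$, to decide whether $n=E_i$, and in that case to decide whether $r_i(N_i)\ge1/2$.*

*Proof.* For $j=1,2,\dots$, simulate $G(j,N_j)$ for at most $\lceil\log n\rceil$ steps. If it halts after $s$ steps and $2^s<n$, continue with $N_{j+1}=2^s+1$. Otherwise $i=j$. In that case, $n=E_i$ exactly when $G$ halted with $2^s=n$, and then its output is known.

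The step counts of the completed stages grow at least geometrically. So there are $O(\log n)$ steps in all, including those that reset the tapes, and each costs $O(\log\log n)$ on the RAM. Finally, $i=O(\log^*n)$, so computing $M_i$ takes negligible time. ∎

Let $\varphi:[0,1]\to[0,1]$ satisfy $\varphi(0)=0$ and $\varphi(r)=\varphi(1)>0$ for all $r\ge2/3$. For $n\in[N_i,E_i]$, define
$$
\beta_n=\begin{cases}
\varphi(r_i(n+1))&\text{if }n<E_i,\\
0&\text{if }n=E_i\text{ and }r_i(N_i)\ge1/2,\\
\varphi(1)&\text{if }n=E_i\text{ and }r_i(N_i)<1/2.
\end{cases}\tag{1}
$$
For $n<E_i$, one run of $U(M_i,n+1,t(n))$ samples a coin of bias $r_i(n+1)$ in time $O(t(n))$.

**Lemma 3.8 (Diagonalization).** *Suppose that, for all large $n$, the string $1^n$ belongs to $\mathcal P$ when $\beta_n=0$ and is $\varepsilon$-far from $\mathcal P$ when $\beta_n=\varphi(1)$. Then no one-sided $\varepsilon$-tester for $\mathcal P$ runs in time $o(t(n-1))$. If $\varphi$ vanishes on $[0,1/3]$, the same holds for all $\varepsilon$-testers.*

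*Proof.* Let $T$ be such a tester, and choose a large $i$ with $M_i=T$. By Lemma 3.5, for all $n\ge N_i$, the probability that $T$ rejects $1^n$ is exactly $r_i(n)$.

Let $N_i\le n<E_i$. If $\beta_{n+1}=0$, then $1^{n+1}\in\mathcal P$. So $r_i(n+1)\le1/3$, and $r_i(n+1)=0$ if $T$ is one-sided. Under either hypothesis of the lemma, $\beta_n=0$. If $\beta_{n+1}=\varphi(1)$, then $r_i(n+1)\ge2/3$, and so $\beta_n=\varphi(1)$. Downward induction gives $\beta_{N_i}=\beta_{E_i}$.

If $r_i(N_i)\ge1/2$, this common value is $0$, so $T$ rejects the member $1^{N_i}$ with probability at least $1/2$. Otherwise, $T$ rejects the $\varepsilon$-far input $1^{N_i}$ with probability less than $1/2$. Both cases contradict the correctness of $T$. ∎

We now turn a number $\beta\in[0,1]$ into a set of strings. Define
$$S_h(\beta)=\{y\in\{0,1\}^h:\text{the last }\lfloor\beta h\rfloor\text{ bits of }y\text{ are }0\},$$
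and let
$$\varphi_*(r)=\min\{1,\max\{0,3r-1\}\}.$$

**Lemma 3.9.** *Suppose that a coin of unknown bias $r$ can be sampled in time $O(t(n))$. For every constant $\varepsilon>0$, the set $S_h(\varphi_*(r))$ can be $\varepsilon$-tested with $O(1)$ queries in time $O(t(n))$.*

*Proof.* Put $\beta=\varphi_*(r)$. Since $\varphi_*$ is $3$-Lipschitz, $O(1)$ samples give a rational $\beta'\ge0$ such that $\beta-\varepsilon/2\le\beta'\le\beta$ with probability at least $0.9$. Query $O(1)$ random positions among the last $\lfloor\beta'h\rfloor$, and reject if a $1$ is seen.

Suppose the estimate is good. A member is then accepted. An $\varepsilon$-far string has at least $\varepsilon h$ ones among its last $\lfloor\beta h\rfloor$ positions, and hence at least $\varepsilon h/2-1$ ones in the sampled range. It is rejected with probability at least $0.9$. ∎

The lemma places no promise on $r$. This is why no hierarchy for bounded-error languages is needed.

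### 3.3 A property requiring $\Omega(q)$ queries and $O(q\log q)$ time

**Lemma 3.10.** *Let $q,t$ be admissible and let $\varepsilon_1\in(0,1/2)$. There is a half-length property $\mathcal A$ that requires $\Omega(q(n))$ queries to $\varepsilon_1$-test, for all large $n$. For every constant $\varepsilon>0$, it has a one-sided $\varepsilon$-tester making $O(q(n))$ queries in time $O(t(n))$.*

*Proof.* Choose $\eta\in(0,1/2)$ with $(1/2-\eta)(1-\eta)\ge\varepsilon_1$, and a positive integer $D$ with $2\eta^2(D+1)^2\ge2D+2$. Let $K=\lceil3(D+1)^2/\eta\rceil$, and put
$$k=\max\{20,\lfloor q(n)/K\rfloor\},\qquad m=Dk,\qquad L=(D+1)^2k.$$
Then $L=\Theta(q(n))$, and $L\le\eta h$ for large $n$.

For $g\in\mathbb F_2^{m+k}$, let $H_g$ be the $m\times k$ matrix with entries $g_{i+j}$, where $0\le i<m$ and $0\le j<k$. Define
$$\mathcal C=\{(g,v^1,\dots,v^D,H_gv^1,\dots,H_gv^D):g\in\mathbb F_2^{m+k},\ v^1,\dots,v^D\in\mathbb F_2^k\}.$$
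This is a set of $2^{(2D+1)k}$ strings of length $L$. Let $\mathcal A_n=\{\mathrm{rep}_h(x):x\in\mathcal C\}$.

**Lower bound.** By Hoeffding's inequality and a union bound, a uniform $x\in\{0,1\}^L$ is $(1/2-\eta)$-far from $\mathcal C$, except with probability at most
$$2^{(2D+1)k}e^{-2\eta^2L}\le e^{-k}<0.01.$$
The complete copies of $x$ cover at least $(1-\eta)h$ positions of $\mathrm{rep}_h(x)$. So when $x$ is $(1/2-\eta)$-far from $\mathcal C$, the string $\mathrm{rep}_h(x)$ is $\varepsilon_1$-far from $\mathcal A_n$.

Choose $\delta\in(0,1)$ with $(e(D+1)/\delta)^\delta\le\sqrt2$. Call $g$ *bad* if $u^{\mathsf T}H_g=w^{\mathsf T}$ for some pair $(u,w)\in\mathbb F_2^m\times\mathbb F_2^k$ with $u\ne0$ and total Hamming weight at most $\delta k$. There are at most $(e(D+1)/\delta)^{\delta k}\le2^{k/2}$ such pairs.

Fix $u\ne0$, and let $i^*$ be its last nonzero position. Coordinate $j$ of $u^{\mathsf T}H_g$ involves $g_{i^*+j}$ and no later bit of $g$. Hence $u^{\mathsf T}H_g$ is uniform for uniform $g$, and $g$ is bad with probability at most $2^{-k/2}<0.01$.

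If $g$ is not bad, every nonempty parity of at most $\delta k$ coordinates of $(v,H_gv)$ is a nonzero linear form in $v$. So any $\lfloor\delta k\rfloor$ coordinates are jointly uniform when $v$ is uniform. The same holds across the $D$ independent pairs $(v^j,H_gv^j)$.

Conditioned on such a $g$, a decision tree of depth at most $\delta k$ therefore has the same acceptance probability on a uniform member of $\mathcal C$ as on a uniform string. Without conditioning, the two probabilities differ by less than $0.01$. An $\varepsilon_1$-tester for $\mathcal A_n$, run on $\mathrm{rep}_h(x)$, makes them differ by at least $1/3-0.01$. It must therefore make more than $\delta k$ queries.

**Upper bound.** The tester computes $q(n)$ and reads the first $L$ bits $x$ of its input. It checks that $x\in\mathcal C$, as described below. It then compares the input with $\mathrm{rep}_h(x)$ at $O(1)$ random positions. If $x\in\mathcal C$ and the input is $\varepsilon$-far from $\mathcal A_n$, these comparisons detect a difference with high probability.

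It remains to check a claimed identity $c=H_gv$ in time $O(m\log m)$, with one-sided error. Let $\mathbb F$ be a field of characteristic 2 with $4m\le|\mathbb F|\le m^{O(1)}$. Choose $\xi\in\mathbb F$ uniformly, put $Z_j=\sum_{i<m}g_{i+j}\xi^i$, and test whether
$$\sum_{i<m}c_i\xi^i=\sum_{j<k}v_jZ_j.$$
This always holds if $c=H_gv$. Otherwise, the difference is a nonzero polynomial in $\xi$ of degree less than $m$, and the test fails with probability at least $3/4$. The recurrence
$$Z_j=g_j+\xi Z_{j+1}+g_{j+m}\xi^m$$
evaluates both sides with $O(m)$ field operations.

For the field, take $\mathbb F_2[X]/(X^d+X^{d/2}+1)$, where $d$ is the least number of the form $2\cdot3^j$ with $2^d\ge4m$. This polynomial is irreducible [vL99, Chapter 1]. Represent an element by $O(1)$ chunks of $\lfloor(\log m)/4\rfloor$ bits. Tabulate the sums of two chunks and, for each pair of chunk positions, their reduced products. These tables take time $\sqrt m\,\mathrm{polylog}\,m$ to build. With row pointers, each field operation then takes $O(1)$ lookups and additions of cost $O(\log m)$.

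Apart from computing $q(n)$, the total time is $O(L\log L+\lambda(n))$. By admissibility, the tester runs in time $O(t(n))$. ∎

### 3.4 Construction

Concatenating two properties halves their distances. The following operation preserves all distances below $1/2$.

**Definition 3.11 (Join).** For half-length properties $\mathcal A$ and $\mathcal B$, let
$$\mathrm{Join}(\mathcal A,\mathcal B)_n=\{x\bar xu:x\in\mathcal A_n\}\cup\{yyu:y\in\mathcal B_n\},$$
where $u$ ranges over $\{0,1\}^{n-2h}$.

**Lemma 3.12 (Join lemma).** *Let $\mathcal P=\mathrm{Join}(\mathcal A,\mathcal B)$.*

1. *Let $\varepsilon'<\varepsilon$. If $\mathcal A$ and $\mathcal B$ have $\varepsilon'$-testers making $O(q)$ queries in time $O(t)$, then $\mathcal P$ has such an $\varepsilon$-tester. It is one-sided if both given testers are.*
2. *For all $x,y\in\{0,1\}^h$ and all $u$,*
$$\mathrm{dist}(x\bar xu,\mathcal P_n)\ge\tfrac{2h}n\min\{\mathrm{dist}(x,\mathcal A_n),\tfrac12\},\qquad \mathrm{dist}(yyu,\mathcal P_n)\ge\tfrac{2h}n\min\{\mathrm{dist}(y,\mathcal B_n),\tfrac12\}.$$
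3. *If $\mathcal A$ is given by Lemma 3.10 with parameter $\varepsilon_1$, and $\varepsilon_0<\varepsilon_1$, then $Q_{\varepsilon_0,n}(\mathcal P)=\Omega(q(n))$ for all large $n$.*

*Proof.* **Item 1.** Write the input as $vwu$ with $|v|=|w|=h$. Its distance from the first set in the union is at most $\mathrm{dist}(v,\mathcal A_n)+\mathrm{dist}(w,\bar v)$. So we can $\varepsilon$-test that set, with error at most $1/6$, by running an amplified tester for $\mathcal A$ on $v$ and comparing $w$ with $\bar v$ at $O(1)$ random positions. Test the second set in the same way, and accept if either test accepts.

**Item 2.** For every $i\le h$, the strings $x\bar x$ and $yy$ differ in exactly one of the positions $i$ and $h+i$. Within either set of the union, every difference between half-length strings is counted twice.

**Item 3.** By Item 2, for large $n$, running an $\varepsilon_0$-tester for $\mathcal P$ on $x\bar x1^{n-2h}$ gives an $\varepsilon_1$-tester for $\mathcal A$. It makes no more queries than the original. ∎

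### 3.5 Hierarchy theorems

#### 3.5.1 Tight hierarchy (proof of Theorem 3.2)

Choose $\varepsilon_1\in(\varepsilon_0,1/2)$, and take $\mathcal A$ from Lemma 3.10. Define $\beta_n$ by (1) with $\varphi=\varphi_*$. Let
$$\mathcal B_n=S_h(\beta_n),\qquad\mathcal P=\mathrm{Join}(\mathcal A,\mathcal B).$$

To test $\mathcal B_n$, locate $n$ by Lemma 3.7. If $n<E_i$, apply Lemma 3.9 to the coin of bias $r_i(n+1)$. If $n=E_i$, the value $\beta_n\in\{0,1\}$ is known, and we apply that lemma to a constant coin. Item 1 now follows from Lemma 3.12(1), and Item 2 follows from Lemma 3.12(3).

If $\beta_n=0$, then $1^n\in\mathcal P$. If $\beta_n=1$, then $\mathcal B_n=\{0^h\}$. By Lemma 3.12(2), the distance of $1^n$ from $\mathcal P_n$ is then at least $h/n$, which exceeds $\varepsilon_0$ for large $n$. Lemma 3.8 gives Item 3. ∎

#### 3.5.2 One-sided hierarchy (proof of Theorem 3.3)

Fix a rational $\sigma\in(0.7\varepsilon,0.8\varepsilon)$. Define $\beta_n$ by (1) with
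$$\varphi(r)=\begin{cases}0&\text{if }r=0,\\ \sigma&\text{if }0<r<2/3,\\ 2\sigma&\text{if }r\ge2/3.\end{cases}$$
Let $\mathcal B_n=S_h(\beta_n)$ and $\mathcal P=\mathrm{Join}(\mathcal A,\mathcal B)$, where $\mathcal A$ comes from Lemma 3.10 with $\varepsilon_1\in(\varepsilon,1/2)$.

The query lower bound follows as before. If $\beta_n=0$, then $1^n\in\mathcal P$. If $\beta_n=2\sigma$, then $1^n$ is $\varepsilon$-far for large $n$, by Lemma 3.12(2). Thus Lemma 3.8 gives the time lower bound.

By Lemma 3.12(1), it remains to give a one-sided $0.9\varepsilon$-tester for $\mathcal B$. If $n=E_i$, then $\beta_n$ is known, and we sample the constrained positions directly. Otherwise, run $U(M_i,n+1,t(n))$ twice. If both runs accept, accept. If not, query $O(1)$ random positions among the last $\lfloor\sigma h\rfloor$, and reject if a $1$ is seen.

If $\beta_n=0$, neither run can reject. If $\beta_n>0$, every member is zero on the sampled range. So members are always accepted.

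Every string is within distance $\beta_n$ of $\mathcal B_n$. Hence a $0.9\varepsilon$-far string exists only when $\beta_n=2\sigma$. In that case, some run rejects with probability at least $8/9$, and the string has at least $(0.9\varepsilon-\sigma)h-1\ge0.1\varepsilon h-1$ ones in the sampled range. With enough samples, it is rejected with probability at least $2/3$. ∎

#### 3.5.3 Hierarchy against advice (proof of Theorem 3.4)

We use Spielman's codes [Spi96], in the form stated in [FPR26]. There are constants $\rho,\Delta\in(0,1)$, with $1/\rho$ an integer, and codes $\mathcal E:\{0,1\}^k\to\{0,1\}^{k/\rho}$ of relative distance at least $\Delta$. They can be constructed, encoded, and decoded in time $O(k\log k)$. Decoding and re-encoding decides whether a word is a codeword.

Put
$$k(n)=\lfloor\rho q(n)/8\rfloor,\qquad\tau(n)=\lfloor n^b/\log^2n\rfloor,\qquad h_1=\lfloor h/2\rfloor,\qquad h_2=h-h_1.$$
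Below we assign a number $\beta_{n,w}\in[0,1]$ to each $w\in\{0,1\}^{k(n)}$. Define
$$\mathcal B_n=\{\mathrm{rep}_{h_1}(\mathcal E(w))\,y:\ w\in\{0,1\}^{k(n)},\ y\in S_{h_2}(\beta_{n,w})\}.$$
Let $\varepsilon_0=\Delta/5$ and $\mathcal P=\mathrm{Join}(\mathcal A,\mathcal B)$, where $\mathcal A$ comes from Lemma 3.10 with $\varepsilon_1=1/4$. Lemma 3.12(3) gives the query lower bound.

Write $y_{n,w}=\mathrm{rep}_{h_1}(\mathcal E(w))1^{h_2}$ and $z_{n,w}=y_{n,w}y_{n,w}1^{n-2h}$. These strings do not depend on the numbers $\beta_{n,w}$.

If $\beta_{n,w}=0$, then $z_{n,w}\in\mathcal P$. If $\beta_{n,w}=1$, then $y_{n,w}$ differs in $h_2$ positions from the member of $\mathcal B_n$ with message $w$. It differs in at least $\Delta h_1/2$ positions from every member with another message. By Lemma 3.12(2), $z_{n,w}$ is then $\varepsilon_0$-far for large $n$.

**States.** Given $N$, let $J$ be the largest integer with $2^JN\le N^{b/a}$, and let $\ell=2\tau(N)$. A *state* is a tuple
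$$\omega=(M,N,\alpha_0,\dots,\alpha_J,j,u,c).$$
Here $M$ is a program with $|M|\le\log N$, the $\alpha_i$ are strings, $0\le j\le J$, and $0\le c\le u\le2^\ell$. We require $u=c=0$ unless $j=J$.

The state belongs to input length $n=2^jN$. It *fits* if its self-delimiting binary encoding has at most $k(n)$ bits. In that case, pad the encoding to a message $w$, and write $z(\omega)=z_{n,w}$ and $\beta(\omega)=\beta_{n,w}$. Let $\mathrm{Run}(\omega)$ be the simulation, as in Remark 3.6, of $M$ on $z(\omega)$ with advice $\alpha_j$ and budget $\tau(n)$.

The *initial state* $\omega_0$ of $\omega$ is obtained by setting $j=u=c=0$. The *successor* $\omega^+$ is defined as follows.

- If $j<J$, increase $j$ by one.
- If $j=J$ and $u<2^\ell$, execute $\mathrm{Run}(\omega_0)$ using the $\ell$ binary digits of $u$ as its coins. Increase $c$ by one if it rejects. Then increase $u$ by one.
- If $j=J$ and $u=2^\ell$, the state is *final* and has no successor.

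For a nonfinal state, set
$$\beta(\omega)=\varphi_*\big(\Pr[\mathrm{Run}(\omega^+)\text{ rejects}]\big).$$
For a final state, set $\beta(\omega)=0$ if $c\ge2^{\ell-1}$, and $\beta(\omega)=1$ otherwise. Set $\beta_{n,w}=0$ if $w$ does not encode a state belonging to length $n$, or if a state needed above does not fit.

**Upper bound.** The tester for $\mathcal B_n$ reads the first $k(n)/\rho$ bits and rejects unless they form a codeword $\mathcal E(w)$. It checks the repetition at $O(1)$ random positions. It then tests the last $h_2$ bits by Lemma 3.9. If the input is $\varepsilon$-far, then its first part is $\varepsilon$-far from $\mathrm{rep}_{h_1}(\mathcal E(w))$ or its second part is $\varepsilon$-far from $S_{h_2}(\beta_{n,w})$. So the tester is correct.

Sampling the coin for Lemma 3.9 requires at most two encodings and two simulations, at lengths at most $2n$. Once a codeword is in memory, a bit of the corresponding string $z$ can be computed in time $O(\log^2n)$. The total time is therefore $O(k(n)\log n+\tau(n)\log^2n)=O(t(n))$. Lemma 3.12(1) gives the upper bound for $\mathcal P$.

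**Lower bound.** Let $T$ be as in the theorem, and let $N$ be large. Suppose that $T$ is correct at all the lengths $2^jN$ with $0\le j\le J$. Let $\alpha_j$ be its advice at length $2^jN$. Follow successors from $\omega_0=(T,N,\alpha_0,\dots,\alpha_J,0,0,0)$ to a final state.

All these states fit. The fields other than $u$ and $c$ take $O(N^{\gamma b/a}\log N)=o(N^a)$ bits. The fields $u$ and $c$ are nonzero only when $j=J$. They then take $O(\tau(N))=o(N^b)$ bits, whereas $k(2^JN)=\Omega(N^b)$.

All the simulations are faithful, since $T$ runs in time $o(\tau(n))$. At the final state, $c/2^\ell$ is therefore exactly the probability that $T$ rejects $z(\omega_0)$.

By the correctness of $T$ and the definition of $\varphi_*$, if $\beta(\omega^+)\in\{0,1\}$, then $\beta(\omega)=\beta(\omega^+)$. So $\beta(\omega_0)$ equals the value at the final state. If $T$ rejects $z(\omega_0)$ with probability at least $1/2$, this makes $z(\omega_0)$ a member. Otherwise, it makes $z(\omega_0)$ $\varepsilon_0$-far. Both cases contradict the correctness of $T$ at length $N$. ∎

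## 4 Limits of time-query hierarchies

### 4.1 The range of parameters

**Proposition 4.1.** *Let $\mathcal P$ be any property, and write $Q=Q_{\varepsilon,n}(\mathcal P)$.*

1. *Every $\varepsilon$-tester for $\mathcal P$ takes time $\Omega(Q\log Q)$ at length $n$.*
2. *If $\varepsilon>1/2$, then $Q=O((2\varepsilon-1)^{-2})$.*

*Proof.* **Item 1.** On some input and branch, the tester queries at least $Q$ distinct positions. Otherwise, omitting repeated queries would give a better decision tree. At least half of these positions are at least $Q/2$, and each such query costs $\Omega(\log Q)$.

**Item 2.** We may assume that $\mathcal P_n\ne\emptyset$. View strings as $\pm1$ vectors, with inner product $\langle x,y\rangle=\frac1n\sum_ix_iy_i$. Let $p$ be the point of minimum norm in the convex hull of $\mathcal P_n$. Every member $y$ satisfies $\langle p,y\rangle\ge\|p\|^2\ge0$.

An $\varepsilon$-far string $x$ satisfies $\langle y,x\rangle\le1-2\varepsilon$ for every member $y$, and hence $\langle p,x\rangle\le1-2\varepsilon<0$. Since $|p_i|\le1$ for all $i$, sampling $O((2\varepsilon-1)^{-2})$ coordinates distinguishes the two cases. ∎

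The remaining term $\lambda(n)$ in Definition 3.1 is within a factor $(\log\log n)^2$ of the cost of reading $n$.

### 4.2 Relativization barriers

An oracle is a set $\mathcal O\subseteq\mathbb N$. Asking whether the integer in a register belongs to $\mathcal O$ costs the length of that integer. The proofs in Section 3 relativize: $U$ treats this like any other linear-cost instruction, and $G$ becomes an oracle machine.

**Theorem 4.2.**

1. *For all rationals $1\le b'<b$, there is an oracle relative to which the following holds for every $\varepsilon$. Every property that is $\varepsilon$-testable in time $O(n^b)$ has an $\varepsilon$-tester that, for infinitely many $N$, runs in time $O(N^{b'}\log^2N)$ at all lengths in $[N,N^{b'}]$.*
2. *Let $t(n)=2^{n^2}$. There is an oracle relative to which, for every $\varepsilon$, every property that is $\varepsilon$-testable in time $O(t(n))$ is $\varepsilon$-testable in time $O(n^5\,t(n-1))=o(t(n))$.*

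Item 1 rules out a relativizing proof that the time lower bound holds at all large lengths. It also shows that, for $a=1$, the interval $[N,N^b]$ in Theorem 3.4 has the best exponent obtainable by such proofs. Item 2 shows that such proofs cannot replace $t(n-1)$ by $t(n)$ in Theorem 3.2.

Both items follow from an oracle that records the acceptance probabilities of machines that can themselves query it.

**Lemma 4.3.** *Let $m_j,\tau_j,\ell_j$ be positive integers, for $j\ge1$, such that*
$$\ell_j\ge6m_j+2\log\tau_j+23\qquad\text{and}\qquad\ell_{j+1}>\max\{\ell_j,\tau_j\}.$$
*For a program $M$ and an input $x$ with $|M|,|x|\le m_j$, let the row of $(M,x)$ at stage $j$ be the set of $\ell_j$-bit integers whose binary expansion starts with $1$, followed by encodings of $M$ and $x$ of $m_j+1$ bits each.*

*There is an oracle $\mathcal O$ such that, for every such row, the fraction of the row contained in $\mathcal O$ is within $1/10$ of the probability that $M^{\mathcal O}$ accepts $x$ within time $\tau_j$.*

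*Proof.* We fix the rows in stages. Integers in no row are left out of $\mathcal O$. A computation cut off at time $\tau_j$ cannot query the rows of later stages, so those stages do not affect it.

Consider stage $j$, and drop the subscript. There are $K\le2^{2m+2}$ rows, each with $R=2^{\ell-2m-3}\ge2^{16}K^2\tau^2$ positions. Let $\Gamma$ be the set of all these positions. For $\pi\in[0,1]^\Gamma$, put each $e\in\Gamma$ into the oracle independently with probability $\pi_e$.

For a row $v$, let $p_v(\pi)$ be the acceptance probability of its computation. Let $w_{v,e}(\pi)$ be the probability that this computation queries $e$. Both probabilities are over the oracle and the coins, and both are polynomials in $\pi$. Put $w_e=\sum_vw_{v,e}$. Then $\sum_ew_{v,e}\le\tau$ and $\sum_ew_e\le K\tau$.

Let $\mu=1/(2000K\tau)$. Define a continuous map $\Phi$ from $[0,1]^\Gamma$ to itself by
$$\Phi(\pi)_e=p_v(\pi)\cdot\max\{0,\,1-w_e(\pi)/\mu\}\qquad\text{for }e\text{ in row }v.$$
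By Brouwer's theorem, $\Phi$ has a fixed point $\pi$. Draw the oracle according to $\pi$. Let $F_v$ be the fraction of row $v$ that lies in the oracle. Let $A_v$ be the acceptance probability of the computation of $v$, given the oracle. Then
$$\mathbb E A_v=p_v,\qquad|\mathbb EF_v-p_v|\le\frac{K\tau}{\mu R}\le\frac1{30},\qquad\mathrm{Var}\,F_v\le\frac1{4R}.$$

We claim that $\mathrm{Var}\,A_v\le\mu\tau$. This variance is the probability that two runs with independent coins both accept when they share an oracle, minus the same probability when their oracles are independent.

To couple the two experiments, start with independent oracles. Then overwrite the second oracle with the first at all positions queried by the first run. This produces the distribution of two runs that share an oracle. It changes the second run only if the two original runs query a common position $e$ with $\pi_e>0$. At the fixed point, $\pi_e>0$ implies $w_{v,e}\le w_e<\mu$. Hence
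$$\mathrm{Var}\,A_v\le\sum_{e:\,\pi_e>0}w_{v,e}^2\le\mu\tau.$$

By Chebyshev's inequality, the probability that some $A_v$ or $F_v$ deviates from its mean by more than $1/30$ is at most
$$900K\mu\tau+225K/R<1.$$
Fix an outcome with no such deviation. Then $|F_v-A_v|\le1/10$ for every row $v$. ∎

*Proof of Theorem 4.2.* Let $M$ be an $\varepsilon$-tester. Suppose that $|M|,n\le m_j$ and that $M$ runs in time at most $\tau_j$ at length $n$. A new tester can read its entire input $x$, query the oracle at $O(1)$ random positions in the row of $(M,x)$, and output the majority answer. The density of that row is at least $2/3-1/10$ for members and at most $1/3+1/10$ for $\varepsilon$-far inputs. So the new tester is correct, and it takes time $O(\ell_j\log^2\ell_j)$.

**Item 1.** Take $N_1$ large and $N_{j+1}=2^{N_j}$. Set $m_j=\lfloor N_j^{b'}\rfloor$, $\tau_j=\lceil m_j^{b+1}\rceil$, and $\ell_j=7m_j$. For all large $j$, use the new tester at the lengths in $[N_j,m_j]$. Use $M$ at all other lengths.

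**Item 2.** Use one stage for each large $n$, with $m=n$, $\tau=n\,t(n)$, and $\ell=n\,t(n-1)$. The hypotheses of Lemma 4.3 hold, and $\ell\log^2\ell=O(n^5\,t(n-1))$. Use the new tester at all sufficiently large lengths. ∎
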